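\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\title[High frequency absorption by Kerr black holes]
{High frequency absorption by Kerr black holes\\ at arbitrary incidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the scalar absorption cross section of a subextremal Kerr black
hole at high frequency $\omega$. For every angle of incidence it equals the
area of the shadow up to $O(\omega^{-1})$. On the axis, and for
Schwarzschild, the term of order $\omega^{-1}$ is an explicit periodic
function whose first harmonic is the sinc law of the physics literature.
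Off the axis of a rotating black hole this term is absent. For almost every
angle the correction has order exactly $\omega^{-3/2}$. It is given by a
convergent sum over loops of spherical photon orbits, which is almost
periodic but not periodic. This answers a question of Macedo, Leite,
Oliveira, Dolan, and Crispino.
\end{abstract}

\maketitle

The absorption cross section of a black hole is the energy flux that it
removes from a plane wave of unit intensity. At high frequency it is
expected to approach the capture cross section for light rays, that is, the
area of the shadow~\cite{bardeen}. S\'anchez~\cite{sanchez} found
numerically that for the Schwarzschild metric it oscillates regularly about
this value, with amplitude proportional to $1/\omega$.
D\'ecanini--Esposito-Far\`ese--Folacci~\cite{def} derived this \emph{sinc
law} from Regge poles and expressed it through the period and the Lyapunov
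exponent of the photon sphere. See~\cite{kz} for a survey.

We consider massless scalar waves on a Kerr black hole of mass $M$ and
rotation parameter $a$, where $0\leq a<M$. The wave arrives at an angle
$\gamma$ to the axis; by symmetry we take $0\leq\gamma\leq\pi/2$. We write
$\sigma(\omega,\gamma)$ for the absorption cross section and
$\mathcal A(\gamma)$ for the area of the shadow. Both are defined in
Section~\ref{s:kerr}.

The closest earlier work is by
Macedo--Leite--Oliveira--Dolan--Crispino~\cite{mlodc}. They extended the
sinc law to $\gamma=0$, observed numerically that the oscillations become
irregular for $\gamma\neq0$, and left the extension of the asymptotic
analysis to arbitrary incidence as a problem~\cite[Section~V]{mlodc}. Later
work includes numerics for electromagnetic waves~\cite{ldc}, spin
corrections in spherical symmetry~\cite{oeh}, and the helicity correction to
first order in $a$~\cite{lb}. The asymptotic derivations in these papers are
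formal. We know of no earlier formula for the oscillations at oblique
incidence with $a\neq0$ fixed, and of no proof that $\sigma\to\mathcal A$ in
that case.

Recall that a \emph{spherical photon orbit} is a null geodesic on which the
Boyer--Lindquist radius $r$ is constant~\cite{teo}. A segment of such an
orbit has a \emph{duration} $T$, measured in the time coordinate $t$, and an
\emph{exponent} $s>0$: the unstable radial perturbation grows by the factor
$e^s$ along it.

\begin{theo}\label{t:1}
Fix $0\leq a<M$. As $\omega\to+\infty$, we have
$\sigma(\omega,\gamma)=\mathcal A(\gamma)+O(\omega^{-1})$ uniformly in
$\gamma$. Moreover:

1. If $a\sin\gamma=0$, then
\begin{equation}\label{e:sinc}
\sigma(\omega,\gamma)=\mathcal A(\gamma)+\frac{\pi\kappa_0}{\omega}
\sum_{n\geq1}(-1)^n\frac{\sin(nT_0\omega)}{\sinh(ns_0/2)}+O(\omega^{-2}).
\end{equation}
Here $T_0,s_0$ are the duration and exponent of one revolution of the polar
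photon orbit, and $\kappa_0>0$ is~\eqref{e:kappa} at its radius. For $a=0$
we have $T_0=2\pi\sqrt{27}M$, $s_0=2\pi$, and $\kappa_0=2\sqrt{27}M$.

2. If $a\sin\gamma\neq0$, then
$\sigma(\omega,\gamma)=\mathcal A(\gamma)+o(\omega^{-1})$.
\end{theo}

The sinc formulas of~\cite{def,mlodc} are approximations to the term $n=1$
in~\eqref{e:sinc}. Part~2 shows that no such law holds off the axis.

To describe what replaces it, define a \emph{loop at angle $\gamma$} to be a
segment of a spherical photon orbit which begins and ends at
$(\theta,\varphi)=(\gamma,0)$. The loop is \emph{closed} if its initial and
final directions agree.

\begin{theo}\label{t:2}
Fix $0<a<M$. For almost every $\gamma$ and every $\varepsilon>0$,
\begin{gather}
\sigma(\omega,\gamma)=\mathcal A(\gamma)+\omega^{-3/2}Z_\gamma(\omega)
+O(\omega^{-2+\varepsilon}),\label{e:main}\\
Z_\gamma(\omega)=\sum_\lambda
\frac{A_\lambda}{\sinh(s_\lambda/2)}
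\sin\Big(\omega T_\lambda+\frac{\pi\nu_\lambda}4\Big).\label{e:Z}
\end{gather}
The sum is over all loops $\lambda$ at angle $\gamma$, and it converges
absolutely and uniformly. The amplitudes $A_\lambda>0$ and the odd integers
$\nu_\lambda$ are given by~\eqref{e:amplitudes}. The duration of every closed
loop at angle $\gamma$ occurs as a frequency of $Z_\gamma$ with nonzero
coefficient, and $Z_\gamma$ is not periodic. In particular, the exponent
$3/2$ is sharp.
\end{theo}

After separation of variables, $\sigma$ is the value on the diagonal of the
kernel of a function of two commuting operators on the sphere. Both theorems
are therefore pointwise Weyl laws. In Section~\ref{s:proofs} we deduce them
from a radial and an angular lemma (Propositions~\ref{l:radial}
and~\ref{l:angular}). We use the smoothing method of
H\"ormander~\cite{ho68} and Poisson summation in action variables, as in
Berry--Tabor~\cite{bt} and Colin de Verdi\`ere~\cite{cdv}. For the role of
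loops in pointwise Weyl laws see~\cite{sv}.

The geometric input is a twist property: for every $0<a<M$, the precession
of a spherical photon orbit per oscillation in $\theta$ has nonvanishing
derivative with respect to its angular momentum. The precession was computed
in~\cite{teo}. We prove the twist property in Section~\ref{s:orbits} and use
it to control the small denominators in~\eqref{e:Z}.

The angular problem is treated in Section~\ref{s:angular}. Bohr--Sommerfeld
rules for commuting operators go back to~\cite{cdv,ch}. For the angular
operators of slowly rotating black holes, Dyatlov~\cite{dy} proved such a
rule to all orders; a formal version for all $a$ is in~\cite{yang}. We need
only two terms, but for all $a<M$, and we obtain them by deforming $a$ to
zero.

The radial problem is treated in Section~\ref{s:radial}. Near the top of the
barrier the transmission coefficient is given by Kemble's
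formula~\cite{kemble}. Rigorous versions are due to Ramond~\cite{ra} and
Costin--Park--Schlag~\cite{cps}, and we use a reduction to the Weber
equation as in~\cite{cps}. We also need a bound that is uniform over all
reflected modes, including the superradiant ones.

Several questions remain. Theorem~\ref{t:2} excludes a null set of angles,
including $\gamma=\pi/2$; at the excluded angles we prove only
Theorem~\ref{t:1}. The expansion~\eqref{e:main} is not uniform as
$a\sin\gamma\to0$. We do not treat extremal black holes or fields with spin.

\section{Proofs of Theorems~\ref{t:1} and~\ref{t:2}}\label{s:proofs}

\subsection{Separation of variables}\label{s:kerr}

Put $h=1/\omega$, $\Delta_r=r^2-2Mr+a^2$, and $r_+=M+\sqrt{M^2-a^2}$. On the
round sphere consider the commuting self-adjoint operators
$$
P_1=-h^2\Delta_{\mathbb S^2}-a^2\cos^2\theta,\qquad P_2=-ih\partial_\varphi,
$$
with joint symbol
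$\mathbf p=(p_1,p_2)=(|\xi|^2-a^2\cos^2\theta,\xi_\varphi)$. The spheroidal
harmonics $Y_{lm}=S_{lm}(\theta)e^{im\varphi}$, $l\geq|m|$, form an
orthonormal basis of joint eigenfunctions. Their joint eigenvalues are
$(E,\mu)=(E_{lm},hm)$, with $E_{lm}$ increasing in $l$. They satisfy
\begin{equation}\label{e:minmax}
0\leq h^2l(l+1)-E_{lm}\leq a^2,
\end{equation}
and they lie in the image of $\mathbf p$, which is
$$
\mathcal P=\{(E,\mu)\mid
E\geq\inf\nolimits_\theta(\mu^2/\sin^2\theta-a^2\cos^2\theta)\}.
$$
In sums over $l,m$, functions of $(E,\mu)$ are evaluated at $(E_{lm},hm)$.

The function $e^{-i\omega t}R(r)Y_{lm}$ solves the wave equation on the Kerr
exterior if and only if
\begin{equation}\label{e:radial}
\begin{gathered}
h^2(\Delta_r\partial_r)^2R+WR=0,\qquad W=K^2-\Lambda\Delta_r,\\
K=r^2+a^2-a\mu,\qquad \Lambda=E+a^2-2a\mu.
\end{gathered}
\end{equation}
Let $dx=(r^2+a^2)\,dr/\Delta_r$ and $u=\sqrt{r^2+a^2}\,R$. The scattering
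solution satisfies
\begin{equation}\label{e:scattering}
u\sim\begin{cases}
e^{-i\omega x}+\mathcal Re^{i\omega x},&x\to+\infty,\\
\mathcal Te^{-i(\omega-am/(r_+^2+a^2))x},&x\to-\infty.
\end{cases}
\end{equation}
It exists because there are no mode solutions with real
$\omega\neq0$~\cite{sr}. Let $\mathbf n\in\mathbb S^2$ be the point
$(\theta,\varphi)=(\gamma,0)$. As in~\cite[(12)--(14)]{mlodc}, the
absorption cross section is
\begin{equation}\label{e:sigma}
\sigma=h^2\sum_{l,m}\Gamma_{lm}w_{lm},\qquad
\Gamma_{lm}=1-|\mathcal R|^2,\quad w_{lm}=4\pi^2|Y_{lm}(\mathbf n)|^2.
\end{equation}

We next introduce the classical quantities. For $a\mu<r_+^2+a^2$, the
function $K^2/\Delta_r$ has a unique critical point $r_c(\mu)>r_+$, a minimum
(Section~\ref{s:twist}). Let $E_c(\mu)$ be the value of $E$ for which
$\Lambda$ equals this minimum. Then $W$ has a double zero at $r=r_c(\mu)$,
and we put
\begin{equation}\label{e:kappa}
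\kappa(\mu)=\sqrt{2\partial_r^2W}
=4r\Big(1-\frac{M\Delta_r}{r(r-M)^2}\Big)^{1/2}.
\end{equation}
On $\mathcal U=\{E>a^2,\ E\geq\mu^2\}$ define the angular action
$$
L(E,\mu)=|\mu|+\frac1\pi\int_{\Theta>0}\sqrt\Theta\,d\theta,\qquad
\Theta(\theta;E,\mu)=E+a^2\cos^2\theta-\frac{\mu^2}{\sin^2\theta}.
$$
A subscript $c$ denotes restriction to $E=E_c(\mu)$. Primes on functions of
$\mu$ alone are $\mu$-derivatives. We write
$\beta=\kappa\,(\partial_EL)_c$. The following facts are proved in
Section~\ref{s:twist}.

\begin{prop}\label{l:orbits}
1. The graph of $E_c$ meets $\mathcal P$ in a compact arc $\mathcal C$ lying
over $[\mu_-,\mu_+]=\{E_c\geq\mu^2\}$, and $E>4a^2$ on $\mathcal C$. The set
$\mathcal P\setminus\mathcal C$ is the disjoint union of two relatively open
sets $\mathcal P_\pm$, where $\mathcal P_-=\mathcal P\cap\{E<E_c\}$. The set
$\mathcal P_-\cup\mathcal C$ is compact. On $\mathcal P_-$ we have $W>0$ for
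all $r\geq r_+$. On $\mathcal P_+$ we have $W<0$ for some $r>r_+$, and
$\Lambda$ is bounded below by a positive constant.

2. $L$ extends analytically to a neighborhood of $\mathcal U$, with analytic
dependence on $a^2$. On $\mathcal U$ we have $\partial_EL>0$ and
$L\geq\sqrt E$.

3. If $a>0$, then $E_c'<0$ and $E_c''<0$. Moreover, $L_c''<0$ on
$[\mu_-,\mu_+]$.
\end{prop}

The shadow is the set $\{p_1<E_c(p_2)\}$ in the Euclidean plane
$T^*_{\mathbf n}\mathbb S^2$, and $\mathcal A(\gamma)$ is its area. Up to
sign, the orthonormal coordinates $(\xi_\varphi/\sin\gamma,\xi_\theta)$ are
the impact parameters of~\cite{bardeen}. The function $p_1-E_c(p_2)$ is
strictly convex in $\xi$ and negative at $\xi=0$. Hence its $\xi$-gradient
does not vanish on the boundary of the shadow. We fix a small neighborhood
$\mathcal V$ of $\mathcal C$ and a real $q\in C_0^\infty(\mathbb R^2)$ with
$$
q=\frac{E-E_c(\mu)}{\kappa(\mu)}\ \text{ on }\mathcal V,\qquad
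\partial_\xi(q\circ\mathbf p)\neq0\ \text{ on }
\mathbf p^{-1}(\overline{\mathcal V}).
$$

\subsection{Loops}\label{s:loops}

Let $\gamma>0$ and put $\Theta_c(\mu)=\Theta(\gamma;E_c(\mu),\mu)$. This
function is strictly concave. It is positive on an interval
$(\mu_1,\mu_2)\subset(\mu_-,\mu_+)$ containing $0$, and it has simple zeros
at the endpoints. We write $d$ for the distance from $\mu$ to
$\{\mu_1,\mu_2\}$. Where $\Theta(\gamma;E,\mu)>0$, define
\begin{equation}\label{e:I}
I=\pi(L-\mu)-2\int_\gamma^{\pi/2}\sqrt\Theta\,d\theta
=\pi(|\mu|-\mu)+2\int_{\theta_0}^\gamma\sqrt\Theta\,d\theta,
\end{equation}
where $\{\Theta>0\}=(\theta_0,\pi-\theta_0)$; see~\eqref{e:P}. The first
expression shows that $I$ is analytic, and the second that
$0<\partial_EI\leq\pi\partial_EL$. If $\gamma<\pi/2$, then near
$(E_c(\mu_i),\mu_i)$ the turning point $\theta_0$ is simple. Therefore
\begin{equation}\label{e:zeta}
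I=\pi(|\mu|-\mu)+\tfrac43\zeta^{3/2},
\end{equation}
where $\zeta/\Theta(\gamma;\cdot)$ extends to a positive analytic function of
$(E,\mu,\gamma)$.

For $n\in\mathbb Z$ and $j\in\{-1,0,1\}$, put
$$
\Phi_{nj}=2\pi nL_c+jI_c,\qquad
s_{nj}=\kappa\,(2\pi n\,\partial_EL+j\,\partial_EI)_c.
$$
The spherical photon orbits of unit energy have $(E,\mu)\in\mathcal C$ and
$r=r_c(\mu)$. In Mino time they satisfy~\cite{teo}
$$
\dot\theta^2=\Theta,\qquad
\dot\varphi=\frac\mu{\sin^2\theta}-a+\frac{aK}{\Delta_r},\qquad
\dot t=\frac{(r^2+a^2)K}{\Delta_r}+a\mu-a^2\sin^2\theta.
$$
Since $E_c'=2a-2aK/\Delta_r$, these equations give
$\dot\varphi=-\frac12\frac d{d\mu}\Theta(\theta;E_c(\mu),\mu)$ and
$\dot t=\Theta+\mu\dot\varphi$. Radial perturbations grow at the rate
$\kappa/2$.

For $\mu\in(\mu_1,\mu_2)$, a segment which begins and ends at $\theta=\gamma$
consists of $n$ full oscillations in $\theta$, plus $j$ times the excursion
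into $\{\theta<\gamma\}$, where $2n+j\geq1$. There is one such segment if
$j=\pm1$, and there are two if $j=0$. Along it $\varphi$ advances by
$-\Phi_{nj}'$ modulo $2\pi$. Thus it is a loop if and only if
$\Phi'_{nj}(\mu)\in2\pi\mathbb Z$, and the loop is closed if and only if
$j=0$. For a loop $\lambda$ we have $T_\lambda=\Phi_{nj}-\mu\Phi_{nj}'$ and
$s_\lambda=s_{nj}$, and we define
\begin{equation}\label{e:amplitudes}
A_\lambda=\frac{\kappa}{\sin\gamma}
\Big(\frac{\pi}{2\Theta_c|\Phi_{nj}''|}\Big)^{1/2},\qquad
\nu_\lambda=\sgn\Phi_{nj}''-4n-2j.
\end{equation}
The denominators are controlled by the following statement, proved in
Section~\ref{s:generic}.

\begin{prop}\label{l:generic}
Let $a>0$. For almost every $\gamma\in(0,\pi/2)$ there is $c>0$ such that
\begin{gather}
\dist(nL_c'(\mu_i),\mathbb Z)\geq cn^{-2},\qquad n\geq1,\ i=1,2,\label{e:D1}\\
\dist(\Phi_{nj}',2\pi\mathbb Z)+|\Phi_{nj}''|\geq c\langle n\rangle^{-2}
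\quad\text{on }(\mu_1,\mu_2),\qquad 2n+j\geq1.\label{e:D2}
\end{gather}
There are $O(\langle n\rangle)$ loops with a given $n$, and they satisfy
$d\geq c\langle n\rangle^{-4}$.
\end{prop}

For such $\gamma$, \eqref{e:D1} excludes loops with $\mu=\mu_i$. Since
$s_{nj}\geq(2n-1)\pi\beta$ for $n\geq1$, we have
$\inf_\lambda s_\lambda>0$, and~\eqref{e:Z} converges absolutely and
uniformly.

\subsection{Radial and angular lemmas}\label{s:lemmas}

Put $F(t)=(1+e^{2\pi t})^{-1}$ and $\hat f(s)=\int e^{-ist}f(t)\,dt$.

\begin{prop}[Radial lemma]\label{l:radial}
If $\mathcal V$ is small enough, then for $(E_{lm},hm)\in\mathcal V$,
$$
\Gamma_{lm}=F(q/h)+O(he^{-|q|/h})+O(h^\infty).
$$
Outside any fixed neighborhood of $\mathcal C$, we have
$\Gamma_{lm}=1+O(h^\infty)$ in $\mathcal P_-$ and
$\Gamma_{lm}=O(h^\infty\langle E\rangle^{-\infty})$ in $\mathcal P_+$.
\end{prop}

For $g\in C_0^\infty(\mathcal V)$, let $N_g(\tau)\,d\tau$ be the image under
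$q\circ\mathbf p$ of the measure $g(\mathbf p)\,d\xi$ on
$T^*_{\mathbf n}\mathbb S^2$. The density $N_g$ is smooth.

\begin{prop}[Angular lemma]\label{l:angular}
1. For $g\in C_0^\infty(\mathbb R^2)$, uniformly in $\gamma$,
$$
h^2\sum_{l,m}g\,w_{lm}=\int_{T^*_{\mathbf n}\mathbb S^2}g(\mathbf p)\,d\xi+O(h^2).
$$

2. Let $g\in C_0^\infty(\mathcal V)$, and let $\rho$ be even with
$\hat\rho\in C_0^\infty(\mathbb R)$. Assume that no Hamiltonian trajectory of
$q\circ\mathbf p$ in $\mathbf p^{-1}(\supp g)$ goes from
$T^*_{\mathbf n}\mathbb S^2$ to itself in a time belonging to
$\supp\hat\rho\setminus\{0\}$. Then
$$
h\sum_{l,m}g\,\rho\Big(\frac{\tau-q}h\Big)w_{lm}
=\hat\rho(0)N_g(\tau)+O(h^2\langle\tau\rangle^{-2}).
$$
If $\supp\hat\rho$ is sufficiently close to $0$, this holds for all $\gamma$,
uniformly.

3. For $E_{lm}$ in a compact subset of $(a^2,\infty)$,
$$
L(E_{lm},hm)=h(l+1/2)+O(h^2).
$$

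4. Fix $\gamma>0$ and $\delta>0$. For $(E_{lm},hm)\in\mathcal V$ with
$\Theta=\Theta(\gamma;E_{lm},hm)\geq\delta$,
\begin{equation}\label{e:wkb}
w_{lm}=\frac{1+\sin(I/h)}{\partial_EL\,\sin\gamma\,\sqrt\Theta}+O(h).
\end{equation}

5. Fix $0<\gamma<\pi/2$. For $(E_{lm},hm)$ near $(E_c(\mu_i),\mu_i)$,
\begin{equation}\label{e:airy}
w_{lm}=\frac{2\pi\sqrt{\zeta/\Theta}}{h^{1/3}\,\partial_EL\,\sin\gamma}
\Ai^2(-h^{-2/3}\zeta)+O\big(h(|\zeta|+h^{2/3})^{-1/2}\big).
\end{equation}
In particular, \eqref{e:wkb} holds for $\Theta\geq h^{2/3}$ with error
$O(h\Theta^{-2})$.
\end{prop}

By~\eqref{e:minmax} and $L_c^2>4a^2$, part~3 applies to every $l\geq|m|$ with
$(h(l+1/2),hm)$ near the graph of $L_c$.

Apply part~2 with $\rho\geq0$, $\rho\geq1$ on $[-1,1]$, and
$\tau\in h\mathbb Z$. For $g\geq0$ and rapidly decreasing $f$ we get
\begin{equation}\label{e:window}
\sum_{l,m}g\,|f(q/h)|\,w_{lm}\leq C_fh^{-1}N_g(0)+O(1),
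\end{equation}
with $C_f$ independent of $g$. The same choice shows that
$w_{lm}=O(h^{-1})$ near $\mathcal C$.

We can now extract the area of the shadow. The Fourier transform of
$-F'=\pi/(2\cosh^2\pi t)$ is $(s/2)/\sinh(s/2)$. Take an even real cutoff
$\psi$ with small support, equal to $1$ near $0$. Define $\rho$ by
$\hat\rho(s)=\psi(s)(s/2)/\sinh(s/2)$ and write
$$
F(t)=\int_t^\infty\rho(t')\,dt'+F_1(t),\qquad
\hat F_1(s)=\frac{i(1-\psi(s))}{2\sinh(s/2)}.
$$
Then $F_1$ is a Schwartz function and all its moments vanish.

Fix $g\in C_0^\infty(\mathcal V;[0,1])$ equal to $1$ near $\mathcal C$. On
$\mathcal P$, the function $(1-g)1_{\mathcal P_-}$ agrees with some
$g_-\in C_0^\infty(\mathbb R^2)$. By Sobolev embedding,
$\sum_{E_{lm}\leq E}w_{lm}$ grows polynomially in $\langle E\rangle/h$. So the
radial lemma and~\eqref{e:window} give
$$
\sigma=h^2\sum_{l,m}\big(g_-+gF(q/h)\big)w_{lm}+O(h^2).
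$$
Apply part~1 of the angular lemma to $g_-$, and integrate part~2 over
$\tau<0$. The two main terms add up to $\mathcal A(\gamma)$, so
\begin{equation}\label{e:reduction}
\begin{gathered}
\sigma=\mathcal A(\gamma)+h^2\Sigma(1)+O(h^2),\\
\Sigma(\chi):=\sum_{l,m}\chi(hm)\,g\,F_1(q/h)\,w_{lm}.
\end{gathered}
\end{equation}
By~\eqref{e:window}, $\Sigma(1)=O(h^{-1})$ uniformly in $\gamma$. This proves
the first assertion of Theorem~\ref{t:1}.

Next we sum over $l$. Put $t=l+1/2-L_c(\mu)/h$. Part~3 of the angular lemma
gives $q/h=t/\beta+O(h\langle t\rangle^2)$. For a Schwartz function $f$,
Poisson summation gives
\begin{equation}\label{e:poisson}
\sum_{l\in\mathbb Z}f(t)
=\sum_{n\in\mathbb Z}(-1)^ne^{-2\pi inL_c/h}\hat f(2\pi n).
\end{equation}
Let $\gamma>0$ and $\chi\in C_0^\infty(\mu_1,\mu_2)$. Then $L_c>|\mu|$ on
$\supp\chi$, so the restriction $l\geq|m|$ costs only $O(h^\infty)$.
In~\eqref{e:wkb} we evaluate the denominator at $E=E_c$ and use
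$$
1+\sin\frac Ih=\sum_{|j|\leq1}2^{-|j|}i^je^{-ijI/h},\qquad
\frac Ih=\frac{I_c}h+t\Big(\frac{\partial_EI}{\partial_EL}\Big)_c
+O(h\langle t\rangle^2).
$$
The total error is $O(h)$ for each $m$. By~\eqref{e:poisson},
\begin{equation}\label{e:m-sum}
\begin{gathered}
\Sigma(\chi)=\sum_{n\in\mathbb Z}\sum_{|j|\leq1}\sum_{m\in\mathbb Z}
\big(\chi B_{nj}e^{-i\Phi_{nj}/h}\big)(hm)+O(1),\\
B_{nj}=2^{-|j|}i^{2n+j}\frac{\kappa\,\hat F_1(s_{nj})}{\sin\gamma\sqrt{\Theta_c}}.
\end{gathered}
\end{equation}
Note that $B_{00}=0$ and that $B_{nj}$ decays exponentially in $n$.

If $\gamma<\pi/2$, we may also let $\chi$ depend on $h$, provided that it is
bounded and supported in $\{d\geq h^\eta\}$ for a small $\eta>0$. By part~5
and~\eqref{e:zeta}, the error for each $m$ is then $O(hd^{-2})$.
So~\eqref{e:m-sum} holds with remainder $O(h^{-\eta})$.

\subsection{Summation of the partial waves}

\begin{proof}[Proof of Theorem~\ref{t:1}]
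1. For $a=0$ the cross section does not depend on $\gamma$, so we may assume
$\gamma=0$. Then only $m=0$ contributes. Trajectories of $q\circ\mathbf p$
from the pole first return at time $2\pi\kappa\,\partial_EL(E,0)$. This is
close to $s_0=2\pi\beta(0)$ if $\supp g$ is close to $\mathcal C$.

Choose an even $\rho$ with $\supp\hat\rho\subset[-3s_0/4,3s_0/4]$ and
$\sum_n\hat\rho(s+ns_0)=1/\beta$. Then $\hat\rho(0)=1/\beta$ and
$\rho(k/\beta)=\delta_{k0}$ for $k\in\mathbb Z$. Also $N_g=\pi\kappa$ near
$0$. Apply part~2 of the angular lemma with $\tau=q(E_{l0},0)$, and use part~3
together with $w_{l'0}=O(h^{-1})$. This yields
$$
w_{l0}=\frac{\pi\kappa}{\beta h}+O(\langle t\rangle).
$$
Hence $\Sigma(1)=\frac{\pi\kappa}{\beta h}\sum_lF_1(t/\beta)+O(1)$. Since
$T_0=2\pi L_c(0)$, formulas~\eqref{e:poisson} and~\eqref{e:reduction}
give~\eqref{e:sinc}.

2. Let $\chi\in C_0^\infty((\mu_1,\mu_2);[0,1])$ be equal to $1$ where
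$d\geq\delta$. The part of the boundary of the shadow on which $\chi\neq1$
shrinks to two points as $\delta\to0$. By~\eqref{e:window},
$\limsup_{h\to0}h|\Sigma(1-\chi)|$ tends to $0$ with $\delta$.

It remains to show that $h\Sigma(\chi)\to0$. By dominated convergence it is
enough to treat one pair $(n,j)\neq(0,0)$ in~\eqref{e:m-sum}. The analytic
function $\Phi_{nj}''$ is not identically zero. Indeed, if $j=0$ or
$\gamma=\pi/2$, it equals $\pi(2n+j)L_c''$; otherwise it is unbounded
by~\eqref{e:zeta}. Remove intervals of total length $\delta'$ around its
zeros in $\supp\chi$. They contribute $O(\delta'/h+1)$ to the sum over $m$.
The rest is $O_{\delta'}(h^{-1/2})$ by van der Corput's second derivative test
and partial summation. Since $\delta'$ is arbitrary, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
Take $\gamma$ as in Proposition~\ref{l:generic}, and choose $\psi$ supported
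in $\{|s|<\inf_\lambda s_\lambda\}$. Fix a small $\eta>0$ and
$\chi_0\in C_0^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$. Write
$$
1=\chi+\chi_1+\chi_2+\chi_3,\qquad
\chi_i(\mu)=\chi_0(h^{-\eta}(\mu-\mu_i)),\quad i=1,2,
$$
with $\chi$ supported inside $(\mu_1,\mu_2)$ and $\chi_3$ outside.

\smallskip
\noindent\textbf{Step 1:} $\Sigma(\chi_i)=O(1)$ for $i=1,2,3$.

The remainders in~\eqref{e:airy} contribute
$\sum_mO(h(d+h^{2/3})^{-1/2})=O(1)$. The part of $\Sigma(\chi_3)$ near
$\mu_1,\mu_2$ is therefore $O(1)$, by the decay of $\Ai$. The other part is
$O(1)$ by~\eqref{e:window}, since the corresponding density vanishes at $0$.

Now let $i\in\{1,2\}$. In the main term of~\eqref{e:airy} and in $F_1(q/h)$,
replace $E_{lm}$ by the solution $E$ of $L(E,\mu)=h(l+1/2)$. This moves $E$ by
$O(h^2)$ and costs $O(1)$ in total, because $\Ai\Ai'$ is bounded. Use
$(q,\mu)$ as coordinates and write $L=L_c(\mu)+q\tilde\beta(q,\mu)$. Insert a
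cutoff to $|q|\leq2h^{1-\eta/4}$, at the cost of $O(h^\infty)$. Poisson
summation in $l$ turns the sum into
$$
\sum_{n,m}(-1)^ne^{-2\pi inL_c(\mu)/h}\int\chi_0(h^{\eta/4}\tau)F_1(\tau)
B(h\tau,\mu)e^{-2\pi in\tau\tilde\beta(h\tau,\mu)}\,d\tau.
$$
Here $\mu=hm$, and $B$ is $\chi_i\,\partial_qL$ times the main term
of~\eqref{e:airy}. On the support we have $\zeta=O(h^\eta)$, so
$$
\partial^\alpha B=O\big(h^{-1/3+(\eta/2-1)|\alpha|}\big).
$$

The terms with $|n|>h^{-\eta/16}$ sum to $O(h^\infty)$, by integration by
parts in $\tau$. To the other terms apply Poisson summation in $m$. This gives
integrals in $\mu$ with phases $2\pi(k\mu-nL_c)/h$, $k\in\mathbb Z$. If
$(n,k)\neq(0,0)$, then~\eqref{e:D1} gives $|k-nL_c'|\geq ch^{\eta/8}$ on
$\supp\chi_i$. Each integration by parts in $\mu$ gains a factor
$O(h^{\eta/2}/|k-nL_c'|)$, so these terms also sum to $O(h^\infty)$. For
$n=k=0$, expand $B(h\tau,\mu)$ in $\tau$ by Taylor's formula. The moments of
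$F_1$ vanish and each derivative gains $h^{\eta/2}$, so this term is
$O(h^\infty)$ as well.

\smallskip
\noindent\textbf{Step 2:} Evaluate $\Sigma(\chi)$.

We use~\eqref{e:m-sum} with remainder $O(h^{-\eta})$. The terms with
$|n|>\log^2h$ sum to $O(h^\infty)$. The terms $(n,j)$ and $(-n,-j)$ are
complex conjugate, so assume $2n+j\geq1$. By Poisson summation, the sum over
$m$ equals
$$
h^{-1}\sum_{k\in\mathbb Z}\int\chi B_{nj}e^{-i\Psi_k/h}\,d\mu,\qquad
\Psi_k=\Phi_{nj}-2\pi k\mu.
$$
The terms with $|k|\geq C\langle n\rangle$ are nonstationary and sum to
$O(h^\infty)$.

On $\supp\chi$, derivatives of order $\alpha$ of $\chi B_{nj}$ and
$\Phi_{nj}$ are $O(h^{-\eta(\alpha+1)})$, and
$|\Psi_k'|+|\Psi_k''|\geq h^\eta$ by~\eqref{e:D2}. Take a partition of unity
on the scale $h^{6\eta}$. On each piece either $|\Psi_k'|\geq h^\eta/4$ or
$|\Psi_k''|\geq h^\eta/4$. In the first case we integrate by parts. In the
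second case we rescale the piece to unit length and apply stationary phase,
with a large parameter of size at least $ch^{13\eta-1}$. Thus each integral
equals
$$
\sum_{\Psi_k'(\mu)=0}\chi B_{nj}\Big(\frac{2\pi h}{|\Phi_{nj}''|}\Big)^{1/2}
e^{-i\Psi_k/h-\frac{i\pi}4\sgn\Phi_{nj}''}+O(h^{3/2-C\eta}).
$$

The critical points are the loops, and $\Psi_k=T_\lambda$ there. At these
points $\chi=1$ by Proposition~\ref{l:generic}, and
$\hat F_1(s_\lambda)=i/(2\sinh(s_\lambda/2))$. Add the complex conjugates, and
recall that a critical point with $j=0$ represents two loops. We obtain
$$
\Sigma(\chi)=h^{-1/2}Z_\gamma(1/h)+O(h^{-\eta}).
$$
Together with Step~1 and~\eqref{e:reduction}, this proves~\eqref{e:main}.

\smallskip
\noindent\textbf{Step 3:} Exclude cancellation.

Closed loops come from pairs $(n,\mu)$ with $n\geq1$ and
$nL_c'(\mu)=k\in\mathbb Z$. These pairs do not depend on $\gamma$, and neither
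do their durations
$$
T(n,k)=2\pi\max_\mu(nL_c(\mu)-k\mu)\geq2\pi nL_c(0).
$$
The loops with $j\neq0$ and $\Phi_{nj}''\neq0$ lie on countably many smooth
branches $\mu(\gamma)$. Along each branch,
$dT_\lambda/d\gamma=2j\sqrt{\Theta_c}\neq0$. So for all but countably many
$\gamma$, none of their durations equals any $T(n,k)$.

Fix a value $T$. It is attained by finitely many pairs $(n,\mu)$, with
distinct values of $\mu$. Their contribution to~\eqref{e:Z} is
\begin{equation}\label{e:coefficient}
\sin(\omega T-\pi/4)\sum_{P_\mu(\cos\gamma)>0}c_\mu P_\mu(\cos\gamma)^{-1/2},
\end{equation}
where $c_\mu\neq0$ does not depend on $\gamma$, and
$P_\mu(z)=(1-z^2)(E_c(\mu)+a^2z^2)-\mu^2$. These polynomials have the same
leading coefficient, and their roots are simple by~\eqref{e:P}. They are
distinct because $E_c'<0$. Hence the functions $P_\mu^{-1/2}$ have distinct
monodromy characters and are linearly independent. So the sum
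in~\eqref{e:coefficient}, when it is nonempty, vanishes for at most countably
many $\gamma$. We discard these angles for each $T$.

Finally, there are at least $cX^2$ pairs $(n,k)$ with
$k/n\in L_c'((\mu_1,\mu_2))$ and $T(n,k)\leq X$, for $X$ large. Since
$L_c''<0$, the pairs with a given duration lie on a strictly convex arc of
length $O(X)$. By Jarn\'\i k's theorem~\cite{jarnik}, such an arc contains
$O(X^{2/3})$ lattice points. Thus $Z_\gamma$ has at least $cX^{4/3}$ distinct
frequencies in $[0,X]$, and it cannot be periodic.
\end{proof}

\section{Photon orbits}\label{s:orbits}

\subsection{Trapping and twist}\label{s:twist}

\begin{proof}[Proof of Proposition~\ref{l:orbits}]
1. Let $a\mu<r_+^2+a^2$. The function $K^2/\Delta_r$ tends to $+\infty$ at
both ends of $(r_+,\infty)$. Its critical points solve $K=2r\Delta_r/(r-M)$,
that is,
$$
r^2-\frac{2r\Delta_r}{r-M}=a\mu-a^2.
$$
The left-hand side has $r$-derivative $-\kappa^2/(8r)$, with $\kappa$ given by
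the last expression in~\eqref{e:kappa}. This is negative because
$\Delta_r<(r-M)^2$. So $r_c$ is unique and analytic, and
$r_c'=-8ar_c/\kappa^2$. Substituting into
$\partial_r^2W=4K+8r^2-2\Lambda$ gives~\eqref{e:kappa}. Differentiating the
minimum value, we find
\begin{equation}\label{e:Ec}
E_c'=2a-\frac{2aK}{\Delta_r}=-2a\,\frac{r_c+M}{r_c-M},\qquad
E_c''=\frac{4aMr_c'}{(r_c-M)^2}.
\end{equation}
For $a>0$ we get $E_c'<-2a$ and $E_c''<0$. For $a=0$ we have $E_c=27M^2$.
Using $\Delta_r<(r-M)^2$ at $\mu=a$ and $\mu=2a$, we also get
\begin{equation}\label{e:Ec-lower}
E_c(a)\geq16M^2+a^2,\qquad E_c(2a)\geq4M^2+3a^2.
\end{equation}

For $|\mu|\geq a$, the set $\mathcal P$ is given by $E\geq\mu^2$, or
equivalently $\Lambda\geq(\mu-a)^2$. For $|\mu|\leq a$ it contains
$\{E\geq\mu^2\}$, and $E_c>\mu^2$ there. So the graph of $E_c$ meets
$\mathcal P$ over $\{E_c\geq\mu^2\}$. By concavity this is an interval. It is
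compact because, for $a>0$, $\min K^2/\Delta_r\to0$ as $a\mu\to r_+^2+a^2$,
while $(\mu-a)^2$ does not tend to $0$. By~\eqref{e:Ec-lower}, $\mu_+>2a$. So
$E\geq E_c(\mu_+)=\mu_+^2>4a^2$ on $\mathcal C$.

The assertions on the sign of $W$ follow from the definition of $E_c$ when
$a\mu<r_+^2+a^2$. Otherwise $\Lambda>0$ and $K$ has a zero in $[r_+,\infty)$,
so $W$ takes negative values. On $\mathcal P_+$ we have $\Lambda\geq\Lambda_c$
over $[\mu_-,\mu_+]$ and $\Lambda\geq(\mu-a)^2$ elsewhere. This gives the
lower bound on $\Lambda$.

2. With $z=\cos\theta$, we have on $\mathcal U$
\begin{equation}\label{e:P}
\Theta\sin^2\theta=(1-z^2)(E+a^2z^2)-\mu^2=(z_0^2-z^2)(\varrho^2+a^2z^2),
\end{equation}
where
$$
D=\sqrt{(E+a^2)^2-4a^2\mu^2},\quad \varrho^2=\frac{D+E-a^2}2,\quad
z_0^2=\frac{E-\mu^2}{\varrho^2}.
$$
The substitution $z=z_0\cos\vartheta$ gives
\begin{equation}\label{e:LE}
\begin{gathered}
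\partial_EL=\frac1{2\pi}\int_{\Theta>0}\frac{d\theta}{\sqrt\Theta}
=\frac1{2\pi}\int_0^\pi H^{-1/2}\,d\vartheta,\\
H=\frac{1+\cos^2\vartheta}2\,D+\frac{\sin^2\vartheta}2\,(E-a^2).
\end{gathered}
\end{equation}
For $a=0$ we have $L=\sqrt E$. By comparison,
$\sqrt E\leq L\leq\sqrt{E+a^2}$ in general. Therefore
\begin{equation}\label{e:L}
L(E,\mu)=\sqrt E-\int_E^\infty
\Big(\partial_EL(e,\mu)-\frac1{2\sqrt e}\Big)\,de.
\end{equation}
The integrand is $O(e^{-3/2})$, locally uniformly for complex $\mu$ and $a^2$.
This proves part~2.

3. It remains to prove that the following expression is negative:
\begin{equation}\label{e:twist}
L_c''=E_c''\,\partial_EL+\partial_\mu^2L
+\big((E_c')^2\,\partial_E^2L+2E_c'\,\partial_E\partial_\mu L\big).
\end{equation}
The first term is negative. Since $H$ is concave in $\mu$, the function
$\partial_EL$ is convex in $\mu$. Hence $\partial_\mu^2L\leq0$ by~\eqref{e:L}.

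Next, $\partial_ED=(E+a^2)/D$ and $\partial_\mu D=-4a^2\mu/D$.
So~\eqref{e:LE} gives
$$
\partial_E^2L<0,\qquad \mu\,\partial_E\partial_\mu L\geq0,\qquad
|\partial_E\partial_\mu L|\leq\frac{4a^2|\mu|}{E+a^2}\,|\partial_E^2L|.
$$
If $\mu\geq0$, both terms in the parentheses in~\eqref{e:twist} are
nonpositive. If $\mu<0$, then $E_c>16a^2$ by~\eqref{e:Ec-lower}, and
$|\mu|\leq\sqrt{E_c}$. Thus
$$
2|\partial_E\partial_\mu L|\leq2a|\partial_E^2L|\leq|E_c'|\,|\partial_E^2L|,
$$
and the sum in the parentheses is again nonpositive.
\end{proof}

\subsection{Nondegeneracy of loops}\label{s:generic}

\begin{proof}[Proof of Proposition~\ref{l:generic}]
Let $\gamma$ vary in a compact subinterval of $(0,\pi/2)$. At $\mu=\mu_i$ we
have $\partial_\gamma\Theta_c\neq0$ by~\eqref{e:P}. So $d\mu_i/d\gamma\neq0$,
and $L_c'(\mu_i(\gamma))$ has nonvanishing derivative in $\gamma$. The
Borel--Cantelli lemma gives~\eqref{e:D1} for almost every $\gamma$.

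For $j=0$, \eqref{e:D2} follows from $L_c''<0$. Let $j=\pm1$ and write
$$
\Phi_{nj}''=L_c''\,(2\pi n-jG),\qquad G=-I_c''/L_c''.
$$
By~\eqref{e:zeta}, near each endpoint $G=d^{-1/2}b(d,\gamma)$ with $b$
positive and analytic. By~\eqref{e:I}, for fixed $\mu$,
\begin{equation}\label{e:transversal}
\partial_\gamma\Phi_{nj}'=j\,\Theta_c'/\sqrt{\Theta_c}.
\end{equation}

First fix $(n,j)$. We claim that for almost every $\gamma$ there is no $\mu$
with $\Phi_{nj}'\in2\pi\mathbb Z$ and $\Phi_{nj}''=0$. The right-hand side
of~\eqref{e:transversal} vanishes only at the maximum point $\mu_0(\gamma)$ of
$\Theta_c$, which is analytic in $\gamma\in(0,\pi/2)$. Away from it, the set
$\{\Phi_{nj}'\in2\pi\mathbb Z\}$ is a smooth curve in the $(\mu,\gamma)$
plane. The zeros of $\Phi_{nj}''$ on this curve are the critical points of its
projection to $\gamma$, so Sard's theorem applies.

For the points $\mu_0(\gamma)$, it suffices to show that the analytic function
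$\gamma\mapsto\Phi_{nj}''(\mu_0(\gamma))$ is not identically zero on
$(0,\pi/2)$. We have
$$
\frac{d^2}{d\mu^2}\sqrt{\Theta(\theta;E_c(\mu),\mu)}
\leq-\frac1{\sin^2\theta\,\sqrt\Theta},
$$
and $\Theta$ is bounded above. So~\eqref{e:I} shows that $I_c''\to+\infty$ as
$\gamma\to0$. This proves the claim. Since $|\Phi_{nj}''|\to\infty$ at the
endpoints, \eqref{e:D2} follows for any finite set of $n$.

Now let $n$ be large. The inequality $|2\pi n-jG|\leq n$ forces $j=1$ and
$d\asymp n^{-2}$, and there $|\partial_dG|\geq1$. Thus $\Phi_{n,-1}''$ has no
zeros, and $\Phi_{n1}''$ has exactly one zero $\mu^*(\gamma)$ near each
endpoint. By~\eqref{e:transversal}, the function
$v_n(\gamma)=\Phi_{n1}'(\mu^*(\gamma))$ satisfies $|dv_n/d\gamma|\asymp n$. So
the set where $\dist(v_n,2\pi\mathbb Z)<n^{-2}$ has measure $O(n^{-2})$. By
the Borel--Cantelli lemma, almost every $\gamma$ lies outside it for all large
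$n$.

Suppose that $|\Phi_{nj}''(\mu)|=\delta\leq1$. Then $j=1$, the point $\mu$ is
within $O(\delta)$ of some $\mu^*$, and $\Phi_{n1}''=O(\delta)$ between them.
Hence $\Phi_{n1}'(\mu)=v_n+O(\delta^2)$. This proves~\eqref{e:D2}.

The number of zeros of $\Phi_{nj}''$ is bounded uniformly in $n$, and
$\Phi_{nj}'=O(\langle n\rangle)$. So there are $O(\langle n\rangle)$ loops for
each $n$. Near $\mu_i$ we have
$$
\Phi_{nj}'=2\pi nL_c'(\mu_i)+O(nd+\sqrt d)\pmod{2\pi}.
$$
Together with~\eqref{e:D1}, this gives $d\geq cn^{-4}$ for loops with
$n\geq1$. There are only finitely many loops with $n=0$.
\end{proof}

\section{Angular problem}\label{s:angular}

In this section we prove Proposition~\ref{l:angular}.

\subsection{Local Weyl law}

We use the following standard facts; see~\cite[Chapters~7, 8, 10]{ds},
\cite[Chapters~10, 14]{zw}, and~\cite{ch}. For semiclassical operators on
half-densities, the Weyl symbol is invariantly defined modulo $O(h^2)$.
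Modulo $O(h^2)$, the symbol of $(AB+BA)/2$ is the product of the symbols, and
the symbol of $(i/h)[A,B]$ is their Poisson bracket. For
$g\in C_0^\infty(\mathbb R^2)$, the operator $g(P_1,P_2)$ is a compactly
microlocalized pseudodifferential operator with symbol
$g\circ\mathbf p+O(h^2)$.

Part~1 follows by evaluating the kernel of $g(P_1,P_2)$ at
$(\mathbf n,\mathbf n)$.

For part~2, put $Q=q(P_1,P_2)$. The left-hand side equals
$$
2\pi h\int\hat\rho(s)e^{is\tau/h}
\big[g(P_1,P_2)e^{-isQ/h}\big](\mathbf n,\mathbf n)\,ds.
$$
It is $O(h^\infty\langle\tau\rangle^{-\infty})$ for large $|\tau|$. By the
assumption on trajectories, times away from $0$ contribute $O(h^\infty)$. For
small $s$, the WKB parametrix represents the kernel, modulo $O(h^\infty)$, as
$$
(2\pi h)^{-2}\int e^{-is(q(\mathbf p(\mathbf n,\xi))+O(s))/h}
b(s,\xi;h)\,d\xi,
$$
with $b$ a compactly supported classical symbol. Since
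$\partial_\xi(q\circ\mathbf p)\neq0$, we may take $q\circ\mathbf p$ as one of
the variables of integration. Stationary phase in this variable and $s$ shows
that the left-hand side is $c_0(\tau)+hc_1(\tau)+O(h^2)$, with
$c_0,c_1\in C_0^\infty$.

To identify the coefficients, integrate against $f\in C_0^\infty(\mathbb R)$.
As $\rho$ is even, part~1 shows that the result is
$$
h^2\sum_{l,m}g\,\big(\hat\rho(0)f(q)+O(h^2)\big)w_{lm}
=\hat\rho(0)\int fN_g\,d\tau+O(h^2).
$$
Hence $c_0=\hat\rho(0)N_g$ and $c_1=0$. The condition
$\partial_\xi(q\circ\mathbf p)\neq0$ excludes returns in short times, and the
short time construction is uniform in $\mathbf n$.

\subsection{Quantization condition}

\begin{prop}\label{l:average}
Let $f$ be a smooth function of $\cos^2\theta$. For $E_{lm}$ in a compact
subset of $(a^2,\infty)$,
$$
\langle fY_{lm},Y_{lm}\rangle=\bar f(E_{lm},hm)+O(h^2),\qquad
\bar f=\frac1{2\pi\partial_EL}\int_{\Theta>0}\frac{f\,d\theta}{\sqrt\Theta}.
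$$
The estimate is locally uniform in $a$.
\end{prop}

\begin{proof}
The substitution used for~\eqref{e:LE} shows that $\bar f$ extends smoothly to
a neighborhood of $\mathcal U$. On $\{p_1>a^2\}$, the function $\cos\theta$ is
periodic along the flow of $H_{p_1}$ with period
$\tau=2\pi\partial_EL(\mathbf p)$. The average of $f$ over a period is
$\bar f(\mathbf p)$. Therefore the smooth function
$$
b=\frac1\tau\int_0^\tau s\,(f-\bar f(\mathbf p))\circ e^{sH_{p_1}}\,ds
$$
solves $\{p_1,b\}=f-\bar f(\mathbf p)$.

Let $\chi\in C_0^\infty(a^2,\infty)$ be equal to $1$ on the given compact set,
and let $B$ quantize $\chi(p_1)b$. Then
$$
\frac ih[P_1,B]=\frac{f\chi(P_1)+\chi(P_1)f}2-(\chi\bar f)(P_1,P_2)
+O_{L^2\to L^2}(h^2).
$$
The left-hand side has expectation zero in the state $Y_{lm}$.
\end{proof}

To prove part~3, replace $a^2$ in $P_1$ and $L$ by a parameter
$\alpha\in[0,a^2]$. For fixed $m$ the eigenvalues $E_{lm}(\alpha)$ are simple,
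hence smooth in $\alpha$. They satisfy
$E_{lm}(a^2)\leq E_{lm}(\alpha)\leq E_{lm}(a^2)+a^2$. So
Proposition~\ref{l:average} applies uniformly and gives
$$
\partial_\alpha E_{lm}=-\langle\cos^2\theta\,Y_{lm},Y_{lm}\rangle
=-\frac{\partial_\alpha L}{\partial_EL}+O(h^2).
$$
Thus $L(E_{lm}(\alpha),hm;\alpha)$ varies by $O(h^2)$. At $\alpha=0$ it equals
$h\sqrt{l(l+1)}$, which is $h(l+1/2)+O(h^2)$ because $l\asymp h^{-1}$.

\subsection{Values of the eigenfunctions}

Take $S_{lm}$ real. The function $v=\sqrt{\sin\theta}\,S_{lm}$ solves
$$
h^2v''+\Big(\Theta+\frac{h^2}4\big(1+\sin^{-2}\theta\big)\Big)v=0.
$$
By Sturm--Liouville theory it has parity $(-1)^{l-m}$ about $\theta=\pi/2$.

Under the assumptions of part~4, \eqref{e:P} shows that $\Theta$ is bounded
below on a fixed neighborhood of $[\gamma,\pi-\gamma]$. There the WKB
approximation gives
$$
v=C\,\Theta^{-1/4}\Big(\cos\Big(\frac1h\int_\theta^{\pi/2}\sqrt\Theta\,d\theta'
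-\frac{\pi(l-m)}2\Big)+O(h)\Big).
$$
Apply Proposition~\ref{l:average} to a nonzero $f\geq0$ supported near the
equator. Since $\langle fY_{lm},Y_{lm}\rangle=2\pi\int fv^2\,d\theta$, we get
$C^2=(1+O(h))/(2\pi^2\partial_EL)$. By part~3,
$$
\pi(l-m)=\pi(L-\mu)/h-\pi/2+O(h).
$$
Now $w_{lm}=4\pi^2v(\gamma)^2/\sin\gamma$ gives~\eqref{e:wkb}.

In part~5, $\Theta$ has a single zero $\theta_0$ in $(0,\pi/2]$, which is
simple and close to $\gamma$. Let $\zeta(\theta)$ be the smooth function with
$\frac23\zeta^{3/2}=\int_{\theta_0}^\theta\sqrt\Theta$ for $\theta>\theta_0$.
We use the turning point theorem~\cite[Chapter~11, \S3]{olver}. It gives a
solution on $[\gamma/2,\pi/2]$ of the form
$$
v_A=(\zeta/\Theta)^{1/4}
\big(\Ai(-h^{-2/3}\zeta)+O(h\langle h^{-2/3}\zeta\rangle^{-1/4})\big),
$$
and a second solution $v_B$ built in the same way from $\Bi$. For $\zeta\leq0$
both approximations have relative error $O(h)$, and they may be
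differentiated.

Write $v=c_Av_A+c_Bv_B$. On $(0,\theta_0)$ the equation shows that
$\sin\theta\,S_{lm}S_{lm}'$ increases, starting from $0$. So $vv'\geq0$ at
$\gamma/2$. At that point $v_B'/v_B\leq-c/h$ and $v_A'/v_A=O(1/h)$, which
forces $|c_Bv_B(\gamma/2)|\leq C|c_Av_A(\gamma/2)|$. Hence
$c_Bv_B=O(e^{-c/h})c_A$ on the whole interval.

Proposition~\ref{l:average}, applied near the equator as before, gives
$c_A^2=h^{-1/3}(1+O(h))/(2\pi\partial_EL)$. This proves~\eqref{e:airy}. The
last assertion of part~5 follows from~\eqref{e:zeta} and
$$
\Ai^2(-x)=\frac{1+\sin(4x^{3/2}/3)}{2\pi\sqrt x}+O(x^{-2}),\qquad x\geq c>0.
$$

\section{Radial problem}\label{s:radial}

In this section we prove Proposition~\ref{l:radial}. We write
$\Gamma=\Gamma_{lm}$. Besides $x$, we use the variable $y$ given by
$dy=dr/\Delta_r$, in which~\eqref{e:radial} reads $h^2\partial_y^2R+WR=0$.

\subsection{WKB solutions}\label{s:wkb}

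In the variable $x$ the equation is
$$
h^2u''+Uu=0,\qquad
U=\frac W{(r^2+a^2)^2}-h^2\,\frac{\partial_x^2\sqrt{r^2+a^2}}{\sqrt{r^2+a^2}}.
$$
For bounded $(E,\mu)$, the potential $U$ converges to its limits at
$\pm\infty$ at the rate $O(\langle x\rangle^{-2})$, with all derivatives.

Consider an unbounded interval on which $U\geq c>0$. Let
$k\sim\sqrt U+h^2k_1+\cdots$ be the formal solution of
$k^2=U+h^2k^{1/2}(k^{-1/2})''$. If $k$ is truncated at a high order, the
functions $k^{-1/2}\exp(\pm ih^{-1}\int k)$ solve an equation whose potential
differs from $U$ by $O(h^N\langle x\rangle^{-2})$. The Volterra equation from
an infinite end then gives exact solutions $e_\pm$ which have this WKB form
modulo $O(h^\infty)$. They have flux $\Imag(\bar e_\pm he_\pm')=\pm1$, and at
that end they are asymptotic to multiples of pure exponentials. The same
construction applies to the potential $x^2/4-\epsilon$ on half-lines where it
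is bounded below by a positive constant.

On compact subsets of $\mathcal P_-$ we have $U\geq c$ on the whole line. So
$\mathcal R=O(h^\infty)$ and $\Gamma=1+O(h^\infty)$ there.

\subsection{The top of the barrier}

For $E=E_c(\mu)$, the function $W$ has a nondegenerate zero minimum at $r_c$.
So there is an increasing analytic coordinate $z$, centered there, with
$W\,dy^2=\frac14z^2\,dz^2$. By~\eqref{e:kappa}, $(dz/dy)^2=\kappa\Delta_r$ at
$z=0$. For nearby $E$, the Liouville transformation to the variable $z$ gives
the potential
$$
U_1=z^2/4-q\,b(z)+h^2b_1(z),\qquad b(0)=1.
$$
Here $b,b_1$ are real on the real axis and holomorphic in a fixed disc.

We look for $\mathsf z(z;h)$ and $\epsilon(h)$, real series in $h^2$, with
\begin{equation}\label{e:normal}
(\mathsf z')^2(\mathsf z^2/4-\epsilon)+\tfrac12h^2\{\mathsf z,z\}=U_1+O(h^\infty),
\end{equation}
where $\{\mathsf z,z\}$ is the Schwarzian derivative. Let $\mathfrak B_\delta$
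be the Banach algebra of real power series with norm $\sum|f_n|\delta^n$,
where $\delta>0$ is small. Consider the polynomial map
$$
(\mathsf z,\epsilon)\mapsto(\mathsf z')^2(\mathsf z^2/4-\epsilon),\qquad
\{\mathsf z\mid\mathsf z'\in\mathfrak B_\delta\}\times\mathbb R\to\mathfrak B_\delta.
$$
Its differential at $(z,0)$ sends $(z^n,0)$ to $(n+1)z^{n+1}/2$ and $(0,1)$ to
$-1$, so it is an isomorphism. For small $q$, the inverse function theorem
gives the leading terms $\mathsf z_0=z+O(q)$ and $\epsilon_0=q+O(q^2)$.

The differential at $(\mathsf z_0,\epsilon_0)$ remains invertible for all
radii in $[\delta/2,\delta]$. So we can solve for the higher terms in turn,
decreasing the radius slightly at each step to absorb the derivatives in the
Schwarzian. Borel summation gives~\eqref{e:normal} on $|z|\leq\delta/2$, with
\begin{equation}\label{e:epsilon}
\epsilon=q+O(q^2+h^2).
\end{equation}

If $\mathcal V$ is small, Section~\ref{s:wkb} applies on both sides of
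$\{|z|\leq\delta/4\}$. Up to phases, the scattering solution is
$e_-+\mathcal Re_+$ on the right and $\sqrt\Gamma\,e_-$ on the left, and
$0\leq\Gamma\leq1$.

This solution is $O(h^{-1})$ on $|z|\leq\delta/2$. Indeed, $U_1$ is convex
there. For a solution $f$, the energy $|hf'|^2+U_1|f|^2$ has derivative
$U_1'|f|^2$, so it decreases from either end towards the minimum of $U_1$.
Thus $hf'=O(1)$ and $f=O(h^{-1})$ on $\{U_1\geq0\}$. On $\{U_1<0\}$ the
function $|f|^2$ is convex, which gives the same bound for $f$.

Let $v$ be the Liouville transform of the scattering solution to the variable
$\mathsf z$. By~\eqref{e:normal}, it solves the Weber equation
\begin{equation}\label{e:weber}
h^2v''+(\mathsf z^2/4-\epsilon)v=0
\end{equation}
modulo $O(h^\infty)$. Liouville transformations preserve the flux and the
direction of a WKB solution. Hence they take $e_\pm$ to unimodular multiples
of the corresponding solutions of~\eqref{e:weber}, modulo $O(h^\infty)$.

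Let $v_0$ be the exact scattering solution of~\eqref{e:weber} with unit flux
incident from the left. Its transmitted flux is exactly $F(\epsilon/h)$;
see~\cite{kemble} or~\cite[\S50]{ll}. By the argument above, $v_0=O(h^{-1})$
on our interval. So the Wronskian $h(vv_0'-v'v_0)$ is constant modulo
$O(h^\infty)$. Modulo $O(h^\infty)$, its absolute value is $2\sqrt\Gamma$ at
the left end and $2\sqrt{F(\epsilon/h)}$ at the right end. Therefore
$$
\Gamma=F(\epsilon/h)+O(h^\infty).
$$
Since $F'(t)=O(e^{-2\pi|t|})$, the first assertion of
Proposition~\ref{l:radial} follows from~\eqref{e:epsilon}.

\subsection{Reflected and superradiant modes}

Let $(E,\mu)\in\mathcal P_+$ lie outside a fixed neighborhood of $\mathcal C$.
Then $\Lambda\geq c$, $|\mu|\leq C\sqrt\Lambda$, and
$\langle E\rangle\leq C\Lambda$. Put $K_+=K(r_+)$. We have $W(r_+)=K_+^2\geq0$,
and $\partial_rW$ is strictly convex for $r>0$. It follows that
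$\{r>r_+\mid W<0\}$ is an interval $(r_1,r_2)$ and that $W$ increases on
$[r_2,\infty)$. Also $r_2\leq C\sqrt\Lambda$.

There is an interval of length at least $c$, inside a fixed compact subset of
$(r_+,\infty)$, on which
\begin{equation}\label{e:barrier}
W\leq-c\Lambda.
\end{equation}
For bounded $\Lambda$ this follows by compactness. For large $\Lambda$ we have
$|K|\leq r^2+a\sqrt\Lambda$, so any fixed interval on which
$\Delta_r\geq a^2+1$ will do.

As $y\to-\infty$ we have $R\sim R_+e^{-iK_+y/h}$. Conservation of flux gives
$$
\Gamma=-\Imag(\bar R\,h\partial_yR)=K_+|R_+|^2.
$$
If $K_+=0$ there is nothing to prove, so assume $K_+\neq0$. The energy
$\mathcal E=|h\partial_yR|^2+W|R|^2$ satisfies
$\partial_r\mathcal E=|R|^2\partial_rW$, and it tends to $2|K_+\Gamma|$ at the
horizon.

If $\partial_rW(r_+)\leq0$, then $W$ and $\mathcal E$ decrease on $[r_+,r_1]$.
Otherwise $2r_+K_+>\Lambda(r_+-M)$, so $\Lambda$ is bounded and $K_+\geq c$.
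In that case $\mathcal E/W$ decreases as long as $W$ increases, and after that
$\mathcal E$ decreases up to $r_1$. In both cases,
\begin{equation}\label{e:inner}
|h\partial_yR(r_1)|^2\leq C\sqrt\Lambda\,|\Gamma|.
\end{equation}

Let $f$ be the real solution with $f(r_1)=1$ and $\partial_yf(r_1)=0$. It is
increasing and convex in $y$ across the barrier, so~\eqref{e:barrier} gives
$f(r_2)\geq\frac12e^{c\sqrt\Lambda/h}$. Now $R-R(r_1)f$ is $h\partial_yR(r_1)$
times a real solution. Hence
$$
\Imag\big(\overline{R(r_2)}\,h\partial_yR(r_1)\big)=-f(r_2)\Gamma.
$$
Combining this with~\eqref{e:inner}, we get
\begin{equation}\label{e:tunnel}
|\Gamma|\leq C\sqrt\Lambda\,e^{-c\sqrt\Lambda/h}|R(r_2)|^2.
\end{equation}

It remains to bound $R(r_2)$. For large $r$ we have $U=1+O(\Lambda/r^2)$. The
Volterra equation from infinity gives
$|u|+|h\partial_xu|\leq C(1+|\mathcal R|)$ at $r_3=\Lambda/h$. Thus
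$\mathcal E(r_3)\leq Cr_3^2(1+|\mathcal R|)^2$. On $[r_2,r_3]$ the energy
increases and dominates $|h\partial_yR|^2$. This interval has bounded length
in $y$, so
$$
|R(r_2)|\leq Ch^{-1}r_3(1+|\mathcal R|).
$$
Since $|\mathcal R|^2\leq1+|\Gamma|$, inequality~\eqref{e:tunnel} becomes
$$
|\Gamma|\leq C\Lambda^{5/2}h^{-4}e^{-c\sqrt\Lambda/h}(1+|\Gamma|).
$$
For small $h$ this implies $\Gamma=O(h^\infty\langle E\rangle^{-\infty})$,
which completes the proof of Proposition~\ref{l:radial}.

\end{document}
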